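\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bC}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}

\begin{center}
{\large\bf FUSION RULE ALGEBRAS WITH A FUNDAMENTAL FIELD\\
OF AT MOST THREE CHANNELS}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Fusion Rule Algebras (FRA) of braided theories in which the square
of a field $X$ contains few distinct fields. No bound is placed on the
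number of fields or on the structure constants. We prove that
$XX^*=\one+nY$ forces $n=1$, and that $X^2=\one+mY+nZ$ forces $m=n=1$ unless
the twists of $Y$ and $Z$ are $\pm1$. For a pseudo-unitary modular theory
generated by $X$ there is no exception. We then classify the FRA's generated
by a field with $X^2=\one+bX+cY$, apart from one pair of twists which cannot
occur in the pseudo-unitary or the polynomial case. In particular the
polynomial FRA's of Rational Conformal Field Theories, unitary or not, are
exactly the two $SU(2)$ series that Caselle, Ponzano and Ravanini found for
structure constants at most one.
\end{abstract}

\section{Introduction}

A Rational Conformal Field Theory (RCFT) has finitely many primary fields,
whose couplings are counted by a Fusion Rule Algebra (FRA). A basic question
is which algebras arise. Caselle, Ponzano and Ravanini~\cite{pol,cpr}
addressed it for {\em polynomial} FRA's (PFRA's), in which a real
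fundamental field has an irreducible tridiagonal fusion matrix. Assuming
that no structure constant exceeds one, they found five series and an
isolated algebra. Only two series, $\cA_r$ and $\cB_r$, satisfy the modular
constraints. On the basis of numerical checks they suggested that larger
structure constants give nothing more.

Later work on such questions has mainly followed two routes.
\begin{itemize}
\item One fixes the number of fields and allows arbitrary multiplicities.
      Ostrik settled the ribbon categories with two and three
      fields~\cite{o2,o3}, and computer searches of modular data have
      reached twelve fields~\cite{nrw}.
\item One allows any number of fields, but assumes that the square of the
      fundamental field is a sum of two or three fields {\em without
      multiplicity}. The braiding then obeys a skein relation, which leads
      to the recognition theorems of Fr\"ohlich and Kerler~\cite{fk},
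      Kazhdan and Wenzl~\cite{kw}, Tuba and Wenzl~\cite{tw2}, and Morrison,
      Peters and Snyder~\cite{mps1,mps2}.
\end{itemize}
Here we drop both restrictions. We show that, outside explicit degenerate
values of the twists, a product with at most three channels of the above
kind is automatically free of multiplicities. For PFRA's this proves the
suggestion of~\cite{cpr} for every RCFT. The proof of multiplicity one uses
only the first product $X^2$, and the resulting classification also covers
algebras which are neither polynomial nor modular.

Our strategy is to play two constraints on the four-point blocks against
each other. A sum rule shows that the braiding cannot be scalar on every
channel when multiplicities are present. Scott's inequality~\cite{scott},
applied to the monodromy, shows that it must be. The determinant of this
monodromy is the classical constraint of Vafa~\cite{vafa}. Its rigidity in
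low dimension was exploited by Tuba and Wenzl~\cite{tw1} to compute quantum
dimensions (see also Katz~\cite{katz}). Liu and Ding~\cite{ld} recently used
Horn inequalities for three-strand braids to exclude one modular datum from
the unitary theories.

Sect.~2 fixes the setting and derives the sum rule. Sect.~3 contains the
theorems on two and three channels, and sect.~4 applies them to PFRA's and
their local generalization. Sect.~5 restates the outcome in terms of graphs,
and sect.~6 discusses sharpness and the cases left open.

\section{Definitions and general constraints}

We need the braiding and fusing matrices of the theory as well as its
modular data, and so we adopt the following postulates.
\begin{itemize}
\item[{\bf P1}:] $\cK$ is a ribbon fusion category over $\bC$. The chiral
     data of a RCFT form such a category~\cite{ms,huang}, which is moreover
     modular. We do not assume modularity.
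\item[{\bf P2}:] $\cK$ is generated by a simple object $X$. This can always
     be arranged by passing to a subcategory.
\end{itemize}
Simple objects are called {\em fields}, and the FRA $\cF$ is the
complexified Grothendieck ring. The {\em channels} of a product are the
distinct fields occurring in it. We write $R_{U,V}$ for the braiding, $\tr$
for the categorical trace, and $d_U$, $\theta_U$ for the dimension and twist
of $U$. We abbreviate
\[
d=d_X,\qquad \theta=\theta_X,\qquad w=\theta^4 .
\]
A field is {\em transparent} if its monodromy with every field, or
equivalently with $X$, is trivial. Two further hypotheses will be invoked
only where stated.
\begin{itemize}
\item[{\bf P3}:] {\em Pseudo-unitarity}: $|d_U|=\FP U$ for every field $U$.
     This holds in every unitary theory.
\item[{\bf P3$'$}:] {\em Polynomiality}: $\cF=\bC[X]$. This holds for every
     PFRA.
\end{itemize}
We shall use the following known facts; see~\cite{egno} where no other
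source is given.
\begin{itemize}
\item[{\bf T1}:] The $d_U$ are non-zero real algebraic integers, and the
     $\theta_U$ are roots of unity. One has
     $\theta_{U\otimes V}=R_{V,U}R_{U,V}(\theta_U\otimes\theta_V)$ and
     $\tr R_{X,X}=\theta d$.
\item[{\bf T2}:] The number
     $S_{UV}=\tr(R_{V,U}R_{U,V})=\sum_W N_{UV}^W\theta_Wd_W/\theta_U\theta_V$
     is real if $V\cong V^*$. The map $V\mapsto S_{UV}/d_U$ is a character
     of $\cF$. It equals $V\mapsto d_V$ if and only if $U$ is transparent.
\item[{\bf T3}:] If $U\cong U^*$, then $\theta_UR_{U,U}$ acts on
     $\Hom(\one,U\otimes U)$ as the Frobenius--Schur indicator $\nu_U=\pm1$.
     Otherwise we put $\nu_U=0$. If $\nu_U=-1$, then $N_{XX^*}^U$ is
     even~\cite{frs}.
\item[{\bf T4}:] By Deligne's theorem, the transparent fields multiply as
     the irreducible characters of a finite group.
\item[{\bf T5}:] If all $d_U$ are rational, then {\bf P3}
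     holds~\cite{hr}. Indeed $\sum d_U^2/\sum(\FP U)^2$ is the dimension of
     an object of the Drinfeld centre~\cite[Theorem 2.13]{op}. It is
     therefore a positive integer, while $|d_U|\le\FP U$.
\item[{\bf T6}:] {\em Scott's inequality}~\cite{scott}. Let a group
     $\Gamma$, generated by $g_1,g_2,g_3$ with $g_1g_2g_3=1$, act on a
     finite-dimensional space $M$. Then the spaces of fixed vectors satisfy
     \[
     \sum_{i=1}^3\dim M^{g_i}\le\dim M+\dim M^\Gamma+\dim(M^*)^\Gamma .
     \]
\end{itemize}

Let $\cH=\Hom(\one,X\otimes X\otimes X^*\otimes X^*)$ be the space of
four-point blocks. Let $s_i$ be $\theta$ times the braiding of the factors
$i$ and $i+1$. These operators obey the braid relations, with the
understanding that $s_2$ changes the order of $X$ and $X^*$. By {\bf T1},
$s_i^2$ is the twist of the corresponding pair. Put
\[
A=s_1^2,\qquad B=s_2^2,\qquad C=s_1Bs_1^{-1}=s_2^{-1}As_2 .
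\]
The twist of the first three factors acts on $\cH$ as $\theta$, which gives
\begin{equation}\label{lantern}
ABC=s_1^2s_2s_1^2s_2=w .
\end{equation}
The three operators are diagonalizable. Each channel $U$ of $X\otimes X^*$
contributes the eigenvalue $\theta_U$ to $B$ and to $C$, with multiplicity
$(N_{XX^*}^U)^2$.

Bending the last two legs identifies $\cH$ with $\End(X\otimes X)$. Then
$s_1$ and $s_3$ become left and right multiplication by $s=\theta R_{X,X}$.
The projections on the channel $\one$ of $B$ and of $C$ become
\begin{equation}\label{proj}
\pi_B(f)=d^{-2}\tr(f)\,\id,\qquad \pi_C(f)=d^{-2}\tr(s^{-1}f)\,s .
\end{equation}
On $\Hom(U,X\otimes X)$ the operator $s$ has square $\theta_U$. We denote
its ordinary trace on this space by $\tau_U$. Two consequences follow.
\begin{itemize}
\item[{\bf T7}:] {\em Sum rule}:
     $\ \sum_U|\tau_U|^2=\sum_U\nu_UN_{XX^*}^U$.
\end{itemize}

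\begin{proof}
The left side is the trace of $s_1^{-1}s_3$ on $\End(X\otimes X)$. Put
$Q=X\otimes X^*$, and consider $J=R_{Q,Q}(\theta_Q\otimes\id)$ acting on
$\Hom(\one,Q\otimes Q)=s_2\cH$. By (\ref{lantern}) we have
$s_2s_1^2=w\,s_1^{-2}s_2^{-1}$, so that
\[
J=w^{-1}s_2s_1s_3s_2\,s_1^2=s_2(s_1^{-1}s_3)s_2^{-1}.
\]
Now $\Hom(\one,Q\otimes Q)=\bigoplus_U\Hom(U,Q)\otimes\Hom(U^*,Q)$, and $J$
exchanges the summands $U$ and $U^*$. When $U\cong U^*$ it acts as $\nu_U$
times the flip. Hence its trace is the right side.
\end{proof}

For a finite group, {\bf T7} amounts to computing the mean of
$|\chi(g^2)|^2$ in two ways. The relation between traces of braidings and
indicators goes back to Bantay~\cite{bantay}; see also~\cite{bjt}. The next
fact adapts Burnside's argument on zeros of characters.
\begin{itemize}
\item[{\bf T8}:] If the transparent channels of $X\otimes X^*$ are exactly
     $\one$ and $Y\ne\one$, then $N_{XX^*}^Y=1$.
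\end{itemize}

\begin{proof}
Put $n=N_{XX^*}^Y$. By {\bf T4}, regard $f=\one+nY$ as a character of a
finite group $G$. Make the fields an orthonormal basis of $\cF$. For every
class function $h$ on $G$ we have $\langle fh,h\rangle=\|Xh\|^2\ge0$, so
$f\ge0$. If $n>1$, then $f$ has no zero, because $-1/n$ is not an algebraic
integer. The Galois invariant product $\prod_gf(g)$ is then a positive
integer. Since $f$ has mean $1$, the inequality of the arithmetic and
geometric means forces $f\equiv1$, which is absurd.
\end{proof}

\section{Classification for a low number of channels}

\subsection{Two channels}

\begin{theorem}\label{two}
If $X\otimes X^*=\one\oplus nY$ with $Y$ a field and $n\ge1$, then $n=1$.
\end{theorem}

\begin{proof}
Put $u=\theta_Y$. If $u=1$, then $B=C=1$ and $A=w$. The monodromies of $X$
with $X$ and with $X^*$ are then the scalars $\theta^2$ and $\theta^{-2}$.
So $X\otimes X^*$ is transparent, and {\bf T8} applies.

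Let $u\ne1$, and suppose $n\ge2$. We have $B=u+(1-u)\pi_B$ and
$C=u+(1-u)\pi_C$. By (\ref{proj}), the span of $\id$ and $s$ is invariant
under $B$ and $C$, hence under $A$. It therefore contains $s^2$, and $s$ has
at most two eigenvalues.

If these were opposite, $A$ would be scalar, and $B$ and $C$ would have the
same eigenspaces. These have dimensions $1$ and $n^2>1$, so $s$ would be
proportional to $\id$, a contradiction. Thus $s$ is scalar on each space
$\Hom(U,X\otimes X)$, that is, $|\tau_U|=N_{XX}^U$. Now {\bf T7} gives
$1+n^2=\dim\cH=1+\nu_Yn$, which is impossible.
\end{proof}

\subsection{Three channels}

\begin{theorem}\label{three}
Let $X\cong X^*$ and $X\otimes X=\one\oplus mY\oplus nZ$, where $\one,Y,Z$
are distinct fields and $m,n\ge1$. Then $m=n=1$, except possibly when
\begin{itemize}
\item[(i)] $\theta_Y=\theta_Z=1$, in which case $R_{X,X}^2=\pm1$ and $Y,Z$
     are transparent; or
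\item[(ii)] $\{\theta_Y,\theta_Z\}=\{1,-1\}$ and $\theta^4=1$.
\end{itemize}
Case (ii) does not occur under {\bf P3} or {\bf P3$'$}. In particular, if
$\cK$ is modular and satisfies one of these hypotheses, then $m=n=1$.
\end{theorem}

The proof occupies the rest of this section. Put $u=\theta_Y$, $v=\theta_Z$
and $\nu=\nu_X$, and choose square roots $y,z$ of $u,v$. Write $\tau_Y=ym'$
and $\tau_Z=zn'$. The integer $m'$ satisfies $|m'|\le m$, with equality
exactly when $s$ is scalar on the channel $Y$, and likewise for $n'$. From
{\bf T7}, {\bf T1} and {\bf T2} we obtain
\begin{gather}
m'^2+n'^2=\nu_Ym+\nu_Zn\le m+n ,\label{sum}\\
\theta^2d=\nu+ym'd_Y+zn'd_Z ,\label{trace}\\
\theta^2S_{XX}=1+umd_Y+vnd_Z,\qquad d^2=1+md_Y+nd_Z .\label{hopf}
\end{gather}
By (\ref{sum}), {\em if $|m'|=m$ and $|n'|=n$, then $m=n=1$.}

We identify $X^*$ with $X$. Then $s_1$ and $s_2$ act on $\cH$ and normalize
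$\Gamma=\langle A,B,C\rangle$. The operators $A,B,C$ are conjugate, with
eigenvalues $1,u,v$ on subspaces of dimensions $1,m^2,n^2$. Let
$e\in\End(X\otimes X)$ be the projection on $\one$, so that $\tr e=1$ and
$se=\nu e$. The projection on the channel $\one$ of $A$ is $\pi_A(f)=ef$.

\medskip\noindent{\bf The case $u=v=1$.}
Here $A=B=C=1$, so $w=1$ and $R_{X,X}^2=\theta^{-2}=\pm1$. Consequently
$X\otimes X$ is transparent. This is case (i).

\medskip\noindent{\bf The case $u=v\ne1$.}
The operators $A-u$, $B-u$, $C-u$ are non-zero multiples of $\pi_A$,
$\pi_B$, $\pi_C$. The span of $e$ and $\id$ is invariant under $A$ and $B$,
hence under $C$. So it contains $\pi_Ce=\nu d^{-2}s$. Thus $s$ is scalar on
both channels, and $m=n=1$.

\medskip\noindent{\bf The case of distinct $1,u,v$.}
Now $\pi_A$ and $\pi_B$ are polynomials in $A$ and $B$. Since
$\pi_A\id=e$ and $\pi_Be=d^{-2}\id$, the vectors $e$ and $\id$ generate the
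same $\Gamma$-module $W$. They are eigenvectors of $s_1$ and $s_2$
respectively, so $W$ is invariant under $s_1$ and $s_2$.

By (\ref{proj}), a submodule of $W$ on which $\tr$ is not identically zero
contains $\id$, and so equals $W$. Hence $W$ has a unique maximal proper
submodule $W_0$, and $\tr$ vanishes on it. By uniqueness, $W_0$ is also
invariant under $s_1$ and $s_2$. Put
\[
V=W/W_0,\qquad L=W_0\oplus\cH/W .
\]
The $\Gamma$-module $V$ is irreducible. Each of $A,B,C$ has the eigenvalues
$1,u,v$ with the same multiplicities $1,p,q$ on $V$, and therefore
$0,\,m^2-p,\,n^2-q$ on $L$.

The space $W$ contains the algebra $\bC[s]$. The intersection
$\bC[s]\cap W_0$ is invariant under $s_1$, so it is spanned by spectral
projections of $s$. Each such projection has trace $1$, or a positive
integer times $d_Y$ or $d_Z$, and this is not zero. So $\bC[s]$ embeds in
$V$. It follows that $p,q\ge1$, that $p=1$ implies $|m'|=m$, and that $q=1$
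implies $|n'|=n$.

The product $ABC$ acts trivially on $\End V$ and on $\Hom(L,V)$. Applying
{\bf T6} to $\End V$ gives $3(1+p^2+q^2)\le(1+p+q)^2+2$, that is,
\[
(p-q)^2+(p-1)^2+(q-1)^2\le2 .
\]
Hence $p,q\le2$. There is no non-zero homomorphism between $L$ and $V$ in
either direction, since $V$ is irreducible and the eigenvalue $1$ occurs
only in $V$. Applying {\bf T6} to $\Hom(L,V)$ therefore gives
\[
3\,[\,p(m^2-p)+q(n^2-q)\,]\le(1+p+q)(m^2-p+n^2-q),
\]
which rearranges to
\begin{equation}\label{key}
(2p-q-1)(m^2-p)+(2q-p-1)(n^2-q)\le0 .
\end{equation}
Up to exchanging $Y$ and $Z$ there are three possibilities.
\begin{itemize}
\item $(p,q)=(2,2)$. Both terms of (\ref{key}) are non-negative, so $m^2=2$,
     which is impossible.
\item $(p,q)=(2,1)$. Then $m\ge2$, and (\ref{key}) gives
     $n^2\ge2m^2-3>m^2$. As $|n'|=n$, eq.~(\ref{sum}) gives
     $n^2\le m+n<2n$, which contradicts $n>m\ge2$.
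\item $(p,q)=(1,1)$. Then $|m'|=m$ and $|n'|=n$, so $m=n=1$.
\end{itemize}

\subsection{Three channels, one of which has trivial twist}

By symmetry, it remains to treat $u=1\ne v$. Here $Y$ and $Z$ are
self-conjugate, since their twists differ. We take $y=1$.

\medskip\noindent{\bf Reduction to $w=1$ or $w=v$.}
For an operator $M$ on $\cH$ put $\langle M\rangle=\tr(e\,M(\id))$. Then
$\langle1\rangle=1$ and
$\langle AM\rangle=\langle M\rangle=\langle MB\rangle$. Both $AB$ and $BA$
are conjugate to $wC^{-1}$, so both satisfy $vM+w^2M^{-1}=w(1+v)$. Since
$\langle AB\rangle=\langle A^{-1}B^{-1}\rangle=1$, we get
\[
v\,\langle(B-1)(A-1)\rangle=-(w-1)(w-v)
=w^2\langle(B^{-1}-1)(A^{-1}-1)\rangle .
\]
But $A-1=-v(A^{-1}-1)$, and the same holds for $B$. Therefore
\begin{equation}\label{alt}
(w-1)(w-v)(w^2-v^3)=0 .
\end{equation}
The two eigenspaces of $A$ have the unequal dimensions $1+m^2$ and $n^2$.
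So the larger eigenspaces of $A$ and $B$ intersect, and a common eigenvector
is also an eigenvector of $C$. Hence $w\in\{1,v,v^2,v^3\}$. If $w^2=v^3$,
then $w=v^2$ would give $v=1$, while $w=v^3$ gives $w=1$. By (\ref{alt}) we
conclude that $w\in\{1,v\}$.

\medskip\noindent{\bf The case $w=v$.}
Take $z=\theta^2$, which is not real. Then (\ref{trace}) splits into
$m'd_Y=-\nu$ and $n'd_Z=d$. As $d_Y$ is an algebraic integer, $m'=\pm1$ and
$d_Y=\pm1$. The reality of $S_{XX}$ in (\ref{hopf}) gives
\[
1+md_Y=nd_Z=d^2/2>0 ,
\]
so $d_Y=1$. Also $d=2n/n'$ is rational and $d^2=2(1+m)$. Hence $d=2k$ for an
integer $k\neq0$, with $n=kn'$ and $m=2k^2-1$.

Since $m$ is odd, $\nu_Y=1$ by {\bf T3}, and (\ref{sum}) becomes
\[
n'^2-\nu_Zk\,n'+2-2k^2=0 .
\]
The discriminant $9k^2-8$ must be a square, which forces $k=\pm1$. Then
$m=|m'|=1$ and $n=|n'|$, so $m=n=1$.

\medskip\noindent{\bf The case $w=1$.}
Now $\theta^2=\pm1$, and the reality of $S_{XX}$ forces $v=-1$. This is case
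(ii). We assume {\bf P3} or {\bf P3$'$} and derive a contradiction.

As $z=\pm i$, eq.~(\ref{trace}) gives $n'=0$ and $\theta^2d=\nu+m'd_Y$. If
$m'=0$, then $d=\pm1$. Under {\bf P3$'$} all dimensions are then rational,
so {\bf P3} holds in either case by {\bf T5}. But then $X$ is invertible,
which is false. Thus $m'\ne0$.

Let $\sigma_1,\sigma_2$ be the braidings on $X^{\otimes3}$. Here
$\sigma_i^4=1$. Take the trace of the braid identity
\[
\sigma_1\cdot\sigma_2\sigma_1^2\sigma_2=\sigma_2^2\sigma_1\sigma_2^2 .
\]
The element $\sigma_2\sigma_1^2\sigma_2$ is the monodromy of $X\otimes X$
with $X$. So the left side gives
$\theta^{-1}\sum_U\tau_US_{UX}=\theta^{-1}(\nu d+m'S_{XY})$, while the right
side gives $\theta d^2$. Comparing with $\theta^2d=\nu+m'd_Y$, we find
$S_{XY}=d\,d_Y$.

This makes $Y$ transparent. Under {\bf P3$'$}, the two characters in
{\bf T2} agree on $X$, hence everywhere. Under {\bf P3}, the dimensions of
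the channels of $X\otimes Y$ all have the same sign, so $S_{XY}=d\,d_Y$
forces all the eigenvalues of the monodromy to be $1$. On the other hand $Z$
is not transparent, because $X$ occurs in $Z\otimes X$ with monodromy
$v^{-1}\neq1$.

Now {\bf T8} gives $m=1$, and {\bf T3} gives $\nu_Y=1$. Eq.~(\ref{sum})
reads $1=1+\nu_Zn$, a contradiction. This completes the proof of
Theorem~\ref{three}. \qed

\section{Polynomial fusion rule algebras}

In a PFRA the first product has the form
\begin{equation}\label{local}
X\otimes X=\one\oplus bX\oplus cY ,\qquad b,c\ge0,
\end{equation}
with $Y$ a field other than $\one$ and $X$, which is absent if $c=0$. We
shall assume only (\ref{local}), and nothing about the rest of the fusion
matrix. The algebras that appear are the following, the first three being
named as in~\cite{cpr}.
\begin{itemize}
\item[$\cA_r$:] the FRA of $SU(2)$ at level $r\ge1$;
\item[$\cB_r$:] its integer spin part at level $2r+1$, $r\ge1$;
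\item[$\cC_r$:] its integer spin part at level $2r$, $r\ge2$;
\item[$\cO_k$:] the FRA of the $D_{\rm even}$ model at level
     $k=12,16,20,\dots$
\end{itemize}

\begin{theorem}\label{class}
Let $X$ satisfy (\ref{local}). If $b,c\ge1$, assume {\bf P3}, or
{\bf P3$'$}, or merely that $\{\theta_X,\theta_Y\}\ne\{1,-1\}$. Then
$b,c\le1$, and $\cF$ is one of $\cA_r$, $\cB_r$, $\cC_r$, $\cO_k$, or the
character ring of $A_5$ or of a binary tetrahedral, octahedral or
icosahedral group. All of these occur. If $\cK$ is modular, then $\cF$ is
$\cA_r$, $\cB_r$ or $\cO_k$.
\end{theorem}

The essential point is the bound $b,c\le1$. The identification which follows
it is known in substance~\cite{fk,mps1,mps2}. We include it because $\cK$
need not be unitary, nor generated by the skein-theoretic morphisms.

\subsection{The multiplicities}

If $b=0$ or $c=0$, Theorem~\ref{two} gives $b,c\le1$. For $c=0$ we obtain
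$\cA_1$ and $\cB_1$. If $b,c\ge1$, Theorem~\ref{three} gives $b=c=1$ unless
$\theta_X=\theta_Y=1$.

In this last case $R_{X,X}^2=1$. By {\bf T4}, $\cF$ is the character ring of
a finite group $G$, and $X$ is a faithful real character $\chi$ of degree
$D>1$ with $\chi^2=1+b\chi+c\psi$. By Burnside's theorem $\chi$ has a zero,
at which $c\psi=-1$. So $c=1$.

We now apply sect.~2 to the ordinary representation category of $G$. There
$\chi(g^2)=\nu+b'\chi(g)+c'\psi(g)$ with $c'=\pm1$. By {\bf T3} and
{\bf T7} we have $b'^2=\nu b$, so $\nu=1$ and $b=b'^2$. Eliminating $\psi$,
\[
\chi(g^2)=1-c'+c'\chi(g)^2+(b'-c'b)\chi(g).
\]
If $c'=-1$, putting $g=1$ shows that $D$ divides $2$. Then $\psi(1)=3-2b$,
so $b=1$ and $\cF=\cC_2$.

If $c'=1$, putting $g=1$ gives $D=1+b-b'$. Then $\psi(1)=D(1-b')-1$, so
$b'\le-1$. For $b'=-1$ we get $b=1$, $D=3$ and $\Lambda^2\chi=\chi$. Thus
$G$ is a subgroup of $SO(3)$ which is irreducible in spin $2$, and $G=A_5$.

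Suppose finally that $b'\le-2$, so that $D\ge7$. For $g\ne1$ put
$x=\chi(g)<D$. Then
\[
\chi(g^2)=x(x-D+1),\qquad D-\chi(g^2)=(D-x)(x+1).
\]
Summing $0\le1-\cos2\phi\le4(1-\cos\phi)$ over the eigenvalues of $g$ gives
$-1\le x\le3$. If $x\ge1$, then $\chi(g^2)\le-5$, contradicting the lower
bound just proved. So $x$ and all its Galois conjugates lie in $[-1,1)$,
which forces $x\in\{0,-1\}$. Hence $\chi^2+\chi=1+(b+1)\chi+\psi$ vanishes
off the identity, and it must be the regular character. This gives $b+1=D$,
that is $b'=0$, a contradiction.

\subsection{The skein relations}

Let $TL(a)$ be the idempotent completion of the Temperley--Lieb category
with crossing $a\,\id+a^{-1}E$, where $E$ is the cup-cap diagram. Put
$q=a^2$. The Jones--Wenzl projection $f_j$ has twist $(-1)^ja^{j(j+2)}$. If
$q^2$ has order $k+2\ge3$, the quotient by the negligible morphisms is a
fusion category $\cT_k$. It has fields $f_0,\dots,f_k$ and the fusion rules
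of $SU(2)$ at level $k$. We write $R=R_{X,X}$.

\medskip\noindent{\bf The case $(b,c)=(0,1)$.}
Here $\End(X\otimes X)$ is spanned by $\id$ and $E$. So $R$ obeys the
Kauffman bracket relation, and there is a braided functor $F:TL(a)\to\cK$
with $F(f_1)=X$. The eigenvalue $a$ of $R$ is a root of unity, and
$q^2\ne-1$ since $d\ne0$.

If $q=1$, then $R^2=1$, and by {\bf T4} we have a faithful character with
$\chi^2=1+\psi$. This forces $\Lambda^2\chi=1$, so the group is a subgroup
of $SU(2)$ which is irreducible in spin $1$. It is one of the three binary
groups of the theorem. If $q=-1$, then $R^2=-1$, and the monodromy with $X$
grades $\cK$ by ${\bf Z}_2$. Replacing $X$ by its exterior product with a
semion gives a symmetric category with the same FRA, and the same list
results. In both cases $Y$ is transparent. In all other cases $q^2$ has
order at least $3$.

\medskip\noindent{\bf The case $(b,c)=(1,1)$.}
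We may assume $R^2\neq1$. By {\bf T3}, $\nu=1$. On the line
$\Hom(\one,X^{\otimes3})$ both braidings act by the same scalar $x^{-1}$,
with $x^2=\theta$. The rotation $\theta\sigma_1\sigma_2$ is therefore
trivial, and we have a rotation invariant trivalent vertex. Normalize it so
that the two-vertex diagram $I$ is the projection of $X\otimes X$ on $X$.
Then $\id,E,I$ form a basis of $\End(X\otimes X)$.

The quarter turn $\rho$ exchanges $\id$ and $E$, and $\rho^2I=I$. Hence
$H=\rho I$ has the form $H=\gamma I+\lambda(\id-\gamma E)$ with
$\gamma=\pm1$. Capping off gives $\lambda(1-\gamma d)=1$. If $\gamma=-1$,
the square diagram is
\[
H^2=\lambda^2\,\id+\lambda^2(2+d)E+(1-2\lambda)I .
\]
Its invariance under $\rho$ requires $\lambda=1/2$ and $d=-1$, contradicting
$\lambda(1+d)=1$. Therefore $d\neq1$ and
\begin{equation}\label{IH}
H-I=\frac{\id-E}{1-d}.
\end{equation}

Let $\mu$ be the eigenvalue of $R$ on $Y$, so that
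\[
R=\mu\,\id+\frac{x^{-2}-\mu}{d}\,E+(x^{-1}-\mu)I .
\]
Comparing the coefficients of $I$ and $\id$ in $\rho R=R^{-1}$ gives
\[
\mu\in\{x^{-1},-x\},\qquad
\mu^{-1}=\frac{x^{-2}-\mu}{d}+\frac{x^{-1}-\mu}{1-d}.
\]
Since $R^2\ne1$, we have $x\ne\pm1$. If $\mu=x^{-1}$, then
$d=x^{-3}-x^{-2}$, which is real only if $x^5=-1$. But then $d^2=d+1$ and
$d_Y=0$, which is impossible. So $\mu=-x$, and the equation factors as
$(d-1-x)(d-1+x+x^{-1})=0$. The first factor is not real, hence not zero.

Writing $x=-q^2$, with $q^2\ne\pm1$, we conclude that $d=q^2+1+q^{-2}$ and
that $R$ has the eigenvalues $q^{-4},-q^{-2},q^2$. These are the dimension
and the braiding eigenvalues of $f_2$. Relation (\ref{IH}), with the loop,
tadpole and bigon relations, is the chromatic presentation of the full
subcategory of $TL(a)$ on the powers of $f_2$~\cite{fkr,mps2}. We thus
obtain a ribbon functor $F$ from the even part of $TL(a)$ to $\cK$, with
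$F(f_2)=X$.

\subsection{Identification of the algebra}

In both cases we now have a functor $F$, and $q^2$ has order $k+2\ge3$. We
first show that $F$ is not faithful.

Let $\Delta$ be the full twist on $\ell=2(k+2)$ strands. Up to a root of
unity, $F(\Delta)$ is a twist in $\cK$. If $F$ were faithful, we would have
$\Delta^N=1$ for some $N$, which we may take divisible by the order of $a$.
Replace $a$ by a variable $\alpha$. Then $\zeta=(\Delta^N-1)/(\alpha-a)$ has
coefficients in $\bC[\alpha^{\pm1}]$. Over $\bC(\alpha)$, $\Delta$ acts on
the $f_j$ component by $\alpha^{h_j}$, where $h_j=j(j+2)-3\ell$. So the
eigenvalues of $\zeta$ take the distinct values $Nh_j/a$ at $\alpha=a$. By
Lagrange interpolation, the projection $f_\ell$ is regular at $\alpha=a$.
But the coefficient of the first Temperley--Lieb generator in $f_\ell$ is
the ratio of quantum integers $\pm[\ell-1]/[\ell]$, which has a pole there.

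Goodman and Wenzl~\cite{gw} proved that the negligible morphisms form the
only non-zero proper tensor ideal of $TL(a)$. So they form the kernel of
$F$. In the even case we apply this to the ideal of $TL(a)$ generated by the
kernel. Thanks to the braiding, that ideal is spanned by composites of
morphisms $f\otimes\id$ with $f$ in the kernel, so its even part is the
kernel itself. Thus $F$ descends to $\cT_k$ or to its even part. By
{\bf P2}, every field of $\cK$ is a summand of an object in the image.

Suppose that $F(f_j)$ contains $\one$. A loop of the generator around $f_j$
must then have the same value as an unlinked loop. This means
\[
t^{\,j+1}+t^{-j-1}=t+t^{-1},
\]
with $t=q$ in the first case and $t=q^2$ in the even case. Hence $j=0$, or
$j=k$ and $t^{k+2}=1$. As $f_k$ is invertible, three alternatives remain.
\begin{itemize}
\item Only $j=0$ occurs. Then $F$ is fully faithful, hence an equivalence,
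     and $\cF$ is $\cA_r$, $\cB_r$ or $\cC_r$. For $\cC_r$ the field $f_k$
     is transparent.
\item $F(f_k)=\one$ in the first case. Then $q^{k+2}=1$, so $k$ is odd. As
     $F(f_j)\cong F(f_{k-j})$, the restriction of $F$ to the even part is an
     equivalence, and $\cF=\cB_{(k-1)/2}$.
\item $F(f_k)=\one$ in the even case. Then $k$ is even, and the twist
     $(-1)^{k/2}$ of $f_k$ must be $1$. A dominant ribbon functor which
     sends all transparent fields to $\one$ is the modularization, and this
     is unique~\cite{brug}. So $\cF$ is the $D_{\rm even}$ algebra. The
     levels $k=4$ and $k=8$ are excluded because $F(f_2)$, respectively
     $F(f_4)$, splits there.
\end{itemize}
Each algebra on the list is realized by the category used to describe it.
This proves Theorem~\ref{class}. \qed

\section{FRA's and their graphs}

The fusion graph of a self-conjugate field $X$ has the fields as vertices
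and the fusion matrix of $X$ as incidence matrix. Condition (\ref{local})
says that the vertex $X$ has at most one neighbour besides $\one$ and
itself, with any number of loops and edges. Theorem~\ref{class} says that
this condition at a single vertex forces the whole graph to be one of those
in tab.~\ref{graphs}.

\begin{table}[ht]
\caption{\small The graphs allowed by Theorem~\ref{class}. The last column
says whether a modular realization exists.}\label{graphs}
\begin{center}\small
\begin{tabular}{|c|c|l|c|}
\hline
Algebra & $X$ & Graph & Modular\\
\hline
$\cA_r$ & spin $1/2$ & path & yes\\
$\cB_r$ & spin $r$ & path with a loop at the far end & yes\\
$\cB_r$ & spin $1$ & path with loops except at $\one$ & yes\\
$\cC_r$ & spin $1$ & path with loops except at both ends & no\\
$\cO_k$ & spin $1$ & path with loops, ending in a triangle & yes\\
binary groups & degree $2$ & affine $E_6$, $E_7$, $E_8$ & no\\
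$A_5$ & degree $3$ & McKay graph, containing a triangle & no\\
\hline
\end{tabular}
\end{center}
\end{table}

A PFRA satisfies (\ref{local}) and {\bf P3$'$}, and its graph is a path with
loops and multiple edges. Reading off the paths in the table, we obtain the
following.

\begin{corollary}
A PFRA with arbitrary structure constants is the FRA of a ribbon fusion
category if and only if it is $\cA_r$, $\cB_r$ or $\cC_r$. It is the FRA of
a modular category if and only if it is $\cA_r$ or $\cB_r$. In particular
these two series exhaust the PFRA's of RCFT's, unitary or not.
\end{corollary}

The $D_{\rm even}$ graphs were displayed in~\cite{cpr} as the first examples
beyond the polynomial class. The table shows that they are the only further
modular graphs in the scope of Theorem~\ref{class}.

\section{Further results and open questions}

\subsection{Theories of type $A$, $B$, $C$, $D$}

In the situation of Theorem~\ref{two}, $\End(X\otimes X)$ has dimension two,
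so the braiding obeys a Hecke relation. In the situation of
Theorem~\ref{three}, outside the cases (i) and (ii), we have
$X\otimes X=\one\oplus Y\oplus Z$. This is the hypothesis under which the
link invariant of $X$ is known to be a specialization of the Kauffman or
Dubrovnik polynomial~\cite{tw2,mps1}. These recognition results therefore
hold with channels counted without regard to multiplicity.

\subsection{Sharpness}

The number three cannot be raised. In the unitary $SU(3)$ model at level $3$
one has $8\times8=1+10+\overline{10}+2\cdot8$, and the monodromy is not
scalar. Nor can the braiding be omitted. The even part of the $E_6$
subfactor is a fusion category whose FRA is polynomial, with
$X^2=\one+2X+Y$~\cite{hh}.

\subsection{The remaining cases}

We have not decided whether multiplicities can occur in the two exceptional
cases of Theorem~\ref{three}. Case (i) is the question whether a real
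irreducible character of a finite group can satisfy
$\chi^2=1+m\psi+n\eta$ with $mn>1$. Sect.~4.1 excludes this when
$\psi=\chi$; for related work on squares of characters see~\cite{iz}. Case
(ii) could occur only in a theory which is neither pseudo-unitary nor
polynomial in $X$. Neither case affects the Corollary. Finally, our proofs
use the braid action on the blocks, so they do not address formal solutions
of the numerical constraints of~\cite{cpr} which have no underlying
category.

\end{document}
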